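\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{\textbf{Inhomogeneous frozen percolation via isolated vertices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yeo proved a hydrodynamic limit for the proportions of surviving vertices of each type in mean-field frozen percolation started from an inhomogeneous random graph. We give a short, self-contained proof. Counting isolated vertices in two ways yields a conservation law, and only one decreasing path obeys this law without becoming supercritical. The argument uses neither Smoluchowski's equations nor any information about the types inside large components. It also solves the limiting eigenvector-driven differential equation explicitly, and identifies the proportions of types at large times.
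\end{abstract}

\section{Introduction}

In \emph{frozen percolation}, introduced by Aldous \cite{Aldous} on the binary tree, a graph gains edges over time and loses its components once they become large. We consider the mean-field version of R\'ath \cite{Rath}. This is a process $(\G^N(t),\,t\ge0)$ which starts from a graph on $[N]:=\{1,\ldots,N\}$, with every vertex \emph{alive}, and has two kinds of transition:
\begin{itemize}
\item each missing edge between two alive vertices is added at rate $1/N$;
\item each alive vertex is struck by lightning at rate $\lambda=\lambda(N)$, whereupon its whole component is \emph{frozen}, that is, deleted for good.
\end{itemize}
The lightning rate is always assumed to satisfy
\begin{equation}\label{eq:scaling}
\lambda(N)\to0,\qquad N\lambda(N)\to\infty.
\end{equation}

Following Yeo \cite{Yeo}, we give each vertex $v$ a permanent, possibly random, \emph{type} $\tau(v)\in[k]$, and fix a \emph{kernel} $\kappa$, meaning a symmetric non-negative $k\times k$ matrix. Given the types, the pairs $\{v,w\}$ are edges of $\G^N(0)$ independently, with probabilities $1-\exp(-\kappa_{\tau(v),\tau(w)}/N)$. Let $\A(t)$ be the set of vertices alive at time $t$, and put
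\[
\pi^N_i(t):=\frac1N\#\{v\in\A(t):\tau(v)=i\},\qquad \Phi^N(t):=\|\pi^N(t)\|.
\]

Here and below $\|\cdot\|$ is the $\ell_1$ norm, and inequalities between vectors are coordinatewise. We write $\kappa(t)$ for the kernel with entries $\kappa_{i,j}+t$, and $K\circ x$ for the matrix $(K_{i,j}x_j)$. The spectral radius of a non-negative matrix $A$ is $\rho(A)$, and $\mu(A)$ is its non-negative left-eigenvector for $\rho(A)$, with $\|\mu(A)\|=1$. We use $\mu$ only for $A=K\circ x$ with $K$ positive and $x\ne0$, where it is unique.

\begin{definition}[\cite{Yeo}]\label{def:flow}
A continuous path $\pi:[0,\infty)\to[0,\infty)^k\setminus\{0\}$ is a \emph{frozen percolation type flow} with initial kernel $\kappa$ if, for some $t_c\ge0$ and some continuous $\phi:(t_c,\infty)\to[0,\infty)$,
\begin{align}
\pi(t)&=\pi(0),&& t\le t_c,\label{eq:flow1}\\
\rho(\kappa(t)\circ\pi(t))&=1,&& t\ge t_c,\label{eq:flow2}\\
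\pi'(t)&=-\phi(t)\,\mu(\kappa(t)\circ\pi(t)),&& t>t_c.\label{eq:flow3}
\end{align}
\end{definition}

For $p\in(0,\infty)^k$, consider the branching process in which an individual of type $i$ has independent Poisson$(\kappa_{i,j}p_j)$ numbers of children of each type $j$. Let $Z$ be its total size, including the root, and let $\E_i$ refer to a root of type $i$. When $\rho(\kappa\circ p)\le1$, we set
\begin{equation}\label{eq:X}
X_i(a):=p_i\,\E_i\big[e^{-aZ}\big],\qquad H_t(a):=a+t\|X(a)\|,\qquad a,t\ge0.
\end{equation}

\begin{theorem}\label{thm:flow}
Let $p\in(0,\infty)^k$ satisfy $\rho(\kappa\circ p)\le1$. There is exactly one type flow with initial kernel $\kappa$ and $\pi(0)=p$. It is $\pi(t)=X(\alpha(t))$, where $\alpha(t)$ is the unique minimiser of $H_t$ on $[0,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:time}
Every type flow with $\pi(0)=p\in(0,\infty)^k$ satisfies
\[
\lim_{t\to\infty}\frac{\pi_i(t)}{\|\pi(t)\|}=\frac{p_ie^{-[\kappa p]_i}}{\sum_jp_je^{-[\kappa p]_j}},\qquad i\in[k].
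\]
\end{theorem}

Our main aim is a simple proof of the following hydrodynamic limit.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:scaling}, and that $\pi^N(0)\stackrel{d}{\to}p$, where $p\in(0,\infty)^k$ and $\rho(\kappa\circ p)\le1$. Let $\pi$ be the type flow of Theorem \ref{thm:flow}. Then, for every $T<\infty$,
\[
\sup_{t\in[0,T]}\|\pi^N(t)-\pi(t)\|\stackrel{\Prob}{\longrightarrow}0.
\]
\end{theorem}

These statements contain Theorems 1--3 of \cite{Yeo}. The formulas in the first two do not appear there. We also drop the requirement of \cite{Yeo} that $\kappa$ be strictly positive when $\rho(\kappa\circ p)=1$.

\subsection{Background}

\subsubsection{Mean-field frozen percolation}

R\'ath \cite{Rath} showed that under \eqref{eq:scaling} the densities of components of each size converge to a solution of Smoluchowski's coagulation equations, which is critical at all times after gelation. Merle and Normand \cite{MN} studied a variant in which components freeze on reaching a threshold size. For the empty initial graph, R\'ath, Sz\H{o}ke and Yeo \cite{RSY} have recently described the fluctuations of $\Phi^N$ for a range of lightning rates.

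The total mass in Smoluchowski's equations was found by R\'ath \cite{Rath} and by Normand and Zambotti \cite[Proposition 2.6]{NZ}, using characteristics. Our function $\alpha$ is theirs: $e^{-\alpha(t)}$ is the quantity $\ell_t$ of \cite{NZ}, and \eqref{eq:envelope} below is their relation $\phi_t(\ell_t)=1$. Minimising $H_t$ is the Hopf--Lax form of this solution. The shape of \eqref{eq:X} is also suggested by the representation of Martin and R\'ath \cite{MR}, where initial components are deleted in the order of independent exponential variables with rates equal to their sizes. None of these results is used in our proofs.

\subsubsection{Inhomogeneous random graphs}

Suppose $K$ is a kernel, and $x$ is a vector with $\|x\|\le1$ such that each $Nx_i$ is a non-negative integer. Let $G^N(x,K)$ be the random graph with $Nx_i$ vertices of type $i$, in which vertices of types $i$ and $j$ are joined with probability $1-e^{-K_{i,j}/N}$, independently over pairs. This is a finite-type case of the model of Bollob\'as, Janson and Riordan \cite{BJR}.

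Like \cite{Yeo}, we start from the fact that frozen percolation preserves this family. The next statement is a weaker form of \cite[Proposition 7]{Yeo}, and has relatives in \cite{MN,CRY,RSY}. We prove it in Section \ref{sec:stable}.

\begin{prop}\label{prop:stable}
Given $\tau$ and $\A(t)$, the graph $\G^N(t)$ is distributed as $G^N(\pi^N(t),\kappa(t))$, up to the labelling of its vertices.
\end{prop}

\subsection{Discussion}

\subsubsection{Motivating the argument}

Define
\[
g_t(x)_i:=x_i\exp\big(-[\kappa(t)x]_i\big),\qquad i\in[k].
\]
By Proposition \ref{prop:stable}, the density of isolated vertices of type $i$ at time $t$ is close to $g_t(\pi^N(t))_i$. On the other hand, isolated vertices are never created, and each is lost at rate about $\Phi^N(t)$, whatever its type. So a limit $x(\cdot)$ of $\pi^N(\cdot)$ should obey
\begin{equation}\label{eq:I}\tag{I}
g_t(x(t))=g_0(p)\exp\Big(-\int_0^t\|x(s)\|\,\dd s\Big).
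\end{equation}
Giant components are frozen too quickly to be seen at a typical time, so we also expect
\begin{equation}\label{eq:S}\tag{S}
\rho(\kappa(t)\circ x(t))\le1.
\end{equation}
The main observation of this paper is that \eqref{eq:I} and \eqref{eq:S} determine a non-increasing path $x$, even if they are only known for almost every $t$. Continuity, exact criticality and the eigenvector in \eqref{eq:flow3} therefore need no probabilistic argument of their own.

\subsubsection{Relation to earlier proofs}

The proof in \cite{Yeo} takes as input an extension of R\'ath's convergence theorem, together with the uniqueness theorem of \cite{NZ}. It obtains \eqref{eq:flow3} by estimating the types in the large components of near-critical graphs, and summing the errors over all lightning strikes. Isolated vertices do appear there, to bound the type proportions from below. Crane, R\'ath and Yeo \cite{CRY} prove an analogous limit for the forest fire model by following a tagged vertex, again starting from the convergence of the component size densities.

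Here the only outside tools are basic martingale theory, Helly's selection theorem, and standard facts about non-negative matrices \cite[Chapter 8]{HJ}. Specifically, $\rho(A)$ is continuous and non-decreasing in the entries of $A$, and has a non-negative eigenvector. If $Au\ge cu$ for a non-zero $u\ge0$, then $\rho(A)\ge c$. If $A$ is positive, then any positive left-eigenvector is a multiple of $\mu(A)$.

\subsection{Outline of paper}

Section \ref{sec:stable} proves Proposition \ref{prop:stable}. Section \ref{sec:flows} is about the limit: it constructs the type flow, characterises it by \eqref{eq:I} and \eqref{eq:S}, and proves Theorem \ref{thm:flow}. Section \ref{sec:static} gives two elementary estimates for $G^N(x,K)$, from which Theorem \ref{thm:main} is deduced in Section \ref{sec:main}. Theorem \ref{thm:time} is read off in Section \ref{sec:time}.

\section{Proof of Proposition \ref{prop:stable}}\label{sec:stable}

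Condition on $\tau$. We build the process from independent clocks $\sigma_{vw}\ge0$ and $\ell_v>0$, where
\[
\Prob(\sigma_{vw}>t)=\exp\big(-\kappa_{\tau(v),\tau(w)}(t)/N\big),\qquad \Prob(\ell_v>t)=e^{-\lambda t},\qquad t\ge0.
\]
The edge $\{v,w\}$ is added at time $\sigma_{vw}$ if both ends are alive, so the initial edges are those with $\sigma_{vw}=0$. The component of $v$ is frozen at time $\ell_v$ if $v$ is alive.

Fix $S\subseteq[N]$, and call an edge \emph{crossing} if it has exactly one end in $S$. Apply the same rules to the vertex set $[N]\setminus S$ alone, and let $f_w$ be the time at which $w$ freezes in this auxiliary process. The true process agrees with the auxiliary one on $[N]\setminus S$ until a crossing edge is added. We claim that, up to a null set, $\A(t)=S$ if and only if
\begin{equation}\label{eq:event}
\ell_v>t\quad(v\in S),\qquad f_w\le t\quad(w\notin S),\qquad \sigma_{vw}>f_w\quad(v\in S,\ w\notin S).
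\end{equation}
If $\A(t)=S$, then no crossing edge is added by time $t$, since the two ends of an edge freeze together. So the processes agree up to time $t$, and \eqref{eq:event} follows. Conversely, under \eqref{eq:event} there can be no first crossing edge, since its end outside $S$ would already be frozen. Hence, by time $t$, every vertex outside $S$ has frozen and no vertex of $S$ has.

The event \eqref{eq:event} does not involve the clocks $\sigma_{vw}$ with $v,w\in S$. On this event, the edges of $\G^N(t)$ are exactly the pairs in $S$ with $\sigma_{vw}\le t$. The proposition follows.\qed

\section{Existence and uniqueness of type flows}\label{sec:flows}

Throughout this section, $p\in(0,\infty)^k$ and $\rho(\kappa\circ p)\le1$.

\subsection{The branching process}

The following facts are standard (compare \cite[Sections 5 and 6]{BJR}), but quick to prove.

\begin{lemma}\label{lem:X}
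The total size $Z$ is almost surely finite. For each $a\ge0$, the vector $X(a)$ is the unique solution with $0\le x\le p$ of
\begin{equation}\label{eq:fixed}
x_i=p_i\exp\big(-a+[\kappa(x-p)]_i\big),\qquad i\in[k].
\end{equation}
\end{lemma}

\begin{proof}
The survival probabilities satisfy $\zeta_i=1-\exp(-[(\kappa\circ p)\zeta]_i)$, so $[(\kappa\circ p)\zeta]_i>\zeta_i$ whenever $\zeta_i>0$. If $\zeta\ne0$, this gives $(\kappa\circ p)\zeta\ge c\zeta$ for some $c>1$, contradicting $\rho(\kappa\circ p)\le1$. Thus $Z<\infty$.

Write $\Psi(x)$ for the right-hand side of \eqref{eq:fixed}, and $Z_n$ for the number of individuals in generations $0,\ldots,n-1$. By the Poisson generating function and induction, the $n$th iterate of $\Psi$ is
\[
\Psi^n(x)_i=p_i\,\E_i\Big[e^{-aZ_n}\prod_{v\text{ in generation }n}\frac{x_{\tau(v)}}{p_{\tau(v)}}\Big].
\]
The product is eventually empty. So $\Psi^n(x)\to X(a)$ whenever $0\le x\le p$, by bounded convergence. As $\Psi$ is continuous, $X(a)$ is a fixed point, and there is no other in this range.
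\end{proof}

\subsection{Constructing a type flow}

The function $X$ is positive and decreasing, continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with $X(0)=p$. For $a>0$, put
\[
y(a):=-X'(a),\qquad m(a):=\|y(a)\|=\sum_ip_i\,\E_i\big[Ze^{-aZ}\big].
\]
Then $y$ is positive, $m'<0$ and $m(\infty)=0$. Let $t_c:=1/m(0+)\in[0,\infty)$. Since $H_t'=1-tm$, the function $H_t$ has a unique minimiser $\alpha(t)$, given by
\begin{equation}\label{eq:alpha}
\alpha(t)=0\quad(t\le t_c),\qquad t\,m(\alpha(t))=1\quad(t>t_c).
\end{equation}
So $\alpha$ is continuous, tends to infinity, and is smooth with $\alpha'>0$ on $(t_c,\infty)$. From now on, $\pi(t):=X(\alpha(t))$.

\begin{lemma}\label{lem:exist}
The path $\pi$ is a type flow started from $p$, and
\begin{equation}\label{eq:envelope}
H_t(\alpha(t))=\int_0^t\|\pi(s)\|\,\dd s,\qquad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Continuity and \eqref{eq:flow1} are clear. Differentiating \eqref{eq:fixed} at $x=X(a)$ gives
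\begin{equation}\label{eq:y}
y_i=X_i\big(1+[\kappa y]_i\big).
\end{equation}
Take $t>t_c$ and $a=\alpha(t)$, so that $1=t\|y\|$. Then \eqref{eq:y} reads $y_i=\pi_i(t)[\kappa(t)y]_i$. As $\kappa(t)$ is symmetric, $y$ is a positive left-eigenvector, with eigenvalue $1$, of the positive matrix $\kappa(t)\circ\pi(t)$. This matrix therefore has $\rho=1$ and $\mu=ty$. So \eqref{eq:flow2} holds for $t>t_c$, and at $t_c$ by continuity. Also $\pi'=-\alpha'y$, which is \eqref{eq:flow3} with $\phi(t)=\alpha'(t)/t>0$.

Both sides of \eqref{eq:envelope} are continuous, and equal $t\|p\|$ for $t\le t_c$. For $t>t_c$ both have derivative $\|\pi(t)\|$, because $H_t'(\alpha(t))=0$.
\end{proof}

\subsection{Characterising the type flow}

\begin{prop}\label{prop:char}
Let $x:[0,\infty)\to[0,\infty)^k$ be non-increasing, with $x(0)=p$. If \eqref{eq:I} and \eqref{eq:S} hold for almost every $t$, then $x=\pi$.
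\end{prop}

\begin{proof}
Set $a(t):=\int_0^t\|x(s)\|\,\dd s-t\|x(t)\|$, which is non-negative by monotonicity. Consider a time $t$ at which \eqref{eq:I} and \eqref{eq:S} hold. Since $[\kappa(t)x]_i=[\kappa x]_i+t\|x\|$, equation \eqref{eq:I} says exactly that $x(t)$ solves \eqref{eq:fixed} with $a=a(t)$. By Lemma \ref{lem:X},
\[
x(t)=X(a(t)),\qquad\text{and so}\qquad H_t(a(t))=\int_0^t\|x(s)\|\,\dd s.
\]
Suppose $a(t)<\alpha(t)$. Then $t>t_c$, and $x(t)\ge e^{\alpha(t)-a(t)}\pi(t)$ because $Z\ge1$. By \eqref{eq:flow2}, this contradicts \eqref{eq:S}. Thus $a(t)\ge\alpha(t)$, and $x(t)\le\pi(t)$.

This holds for almost every $t$, so integrating and using \eqref{eq:envelope} gives
\[
H_t(a(t))=\int_0^t\|x(s)\|\,\dd s\le\int_0^t\|\pi(s)\|\,\dd s=H_t(\alpha(t)).
\]
But $\alpha(t)$ is the unique minimiser of $H_t$, so $a(t)=\alpha(t)$. Hence $x=\pi$ almost everywhere. As $x$ is monotone, $\pi$ is continuous and $x(0)=\pi(0)$, they agree everywhere.
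\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Existence is Lemma \ref{lem:exist}. Let $x$ be any type flow started from $p$. It is non-increasing, and satisfies \eqref{eq:S} by \eqref{eq:flow1}, \eqref{eq:flow2} and the monotonicity of $\rho$. Away from its critical time we have $x_i'=x_i[\kappa(t)x']_i$: before that time $x'=0$, and afterwards this is the eigenvector equation for $\mu$. Therefore, by a calculation also made in \cite[Section 3.3]{Yeo},
\[
\frac{\dd}{\dd t}\,g_t(x(t))_i=e^{-[\kappa(t)x]_i}\Big(x_i'-x_i[\kappa(t)x']_i-x_i\|x\|\Big)=-\|x(t)\|\,g_t(x(t))_i.
\]
This integrates to \eqref{eq:I}, and so $x=\pi$ by Proposition \ref{prop:char}.
\end{proof}

\section{Isolated vertices and large components}\label{sec:static}

\begin{lemma}\label{lem:isolated}
Let $NU_i$ be the number of isolated vertices of type $i$ in $G^N(x,K)$. For fixed $K$, uniformly in $x$,
\[
\E\Big[\big(U_i-x_ie^{-[Kx]_i}\big)^2\Big]=O(1/N).
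\]
\end{lemma}

\begin{proof}
Put $c:=e^{K_{i,i}/N}=1+O(1/N)$. A given vertex of type $i$ is isolated with probability $q=ce^{-[Kx]_i}$, and two given such vertices are both isolated with probability $cq^2$. So $\E[U_i]=cx_ie^{-[Kx]_i}$, and $\mathrm{var}(U_i)\le1/N+(c-1)$.
\end{proof}

Now let
\[
\chi^N(x,K):=\frac1{N^2}\,\E\sum_{\mathcal C}|\mathcal C|^2,
\]
where the sum is over the components of $G^N(x,K)$. The next lemma is a weak consequence of the phase transition in \cite[Theorem 3.1]{BJR}. For completeness we prove it directly, by a standard exploration of the kind used by Karp \cite{Karp}.

\begin{lemma}\label{lem:large}
Let $K$ be a positive kernel. Suppose that $x^N\to x$ along a sequence of values of $N$, and that $\rho(K\circ x)>1$. Then $\liminf\chi^N(x^N,K)>0$ along this sequence.
\end{lemma}

\begin{proof}
Let $h\ge0$ be a right-eigenvector of $K\circ x$ for $\rho(K\circ x)$. It is positive, since $K$ is. Replacing $h$ by a small multiple, we may assume that $\sum_jK_{i,j}x_j(1-e^{-h_j})>h_i$ for every $i$. Write $q_{i,j}:=1-e^{-K_{i,j}/N}$. Then there is $\delta>0$ such that, for all large $N$,
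\begin{equation}\label{eq:drift}
\sum_jN(x_j^N-\delta)\,q_{i,j}(1-e^{-h_j})\ge h_i,\qquad i\in[k].
\end{equation}

Explore the component $\mathcal C(v)$ of a vertex $v$. At first only $v$ is discovered, and it is active. At each step, deactivate one active vertex, and declare its undiscovered neighbours to be discovered and active. Stop when no vertex is active, or when at least $\delta N$ have been discovered. Let $W$ be the sum of $h_{\tau(u)}$ over the active vertices $u$.

Before we stop, the number $n_j$ of undiscovered vertices of type $j$ is at least $N(x_j^N-\delta)$. So, by \eqref{eq:drift}, a step from a vertex of type $i$ multiplies $e^{-W}$ by a factor with conditional mean
\[
e^{h_i}\prod_j\big(1-q_{i,j}(1-e^{-h_j})\big)^{n_j}\le\exp\Big(h_i-\sum_jn_jq_{i,j}(1-e^{-h_j})\Big)\le1.
\]
Thus $e^{-W}$ is a supermartingale. If $|\mathcal C(v)|<\delta N$ we stop with $W=0$, so this event has probability at most $e^{-\min_ih_i}$. Hence
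\[
\chi^N(x^N,K)=\frac1{N^2}\sum_v\E|\mathcal C(v)|\ge\|x^N\|\,\delta\,\big(1-e^{-\min_ih_i}\big),
\]
and $\|x^N\|\to\|x\|>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We prove approximate forms of \eqref{eq:I} and \eqref{eq:S}, one from each half of \eqref{eq:scaling}, and then pass to the limit.

\subsection{Counting isolated vertices}

The error in \eqref{eq:I} for the path $\pi^N$ is
\[
D^N(t):=\Big\|g_t(\pi^N(t))-g_0(p)\exp\Big(-\int_0^t\Phi^N(s)\,\dd s\Big)\Big\|\le2.
\]

\begin{lemma}\label{lem:D}
For each $t\ge0$, we have $D^N(t)\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $i$, and let $NU(s)$ be the number of isolated vertices of type $i$ in $\G^N(s)$. Freezing removes whole components, so no vertex ever becomes isolated. Each isolated vertex is struck or gains an edge at total rate $r(s):=\lambda+\Phi^N(s)-1/N$. So, with $R(s):=\int_0^sr(u)\,\dd u$, the process $M:=e^RU$ is a martingale of finite variation.

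The jumps of $U$ have size at most $2/N$, and total size at most $1$. Therefore
\[
\E\big[(M(t)-M(0))^2\big]=\E\sum_{s\le t}(\Delta M(s))^2\le\frac{2e^{2(1+\lambda)t}}N.
\]
Since $\lambda\to0$, it follows that $U(t)-U(0)\exp(-\int_0^t\Phi^N(s)\,\dd s)\to0$ in probability. By Proposition \ref{prop:stable} and Lemma \ref{lem:isolated}, we may replace $U(t)$ here by $g_t(\pi^N(t))_i$, and $U(0)$ by $g_0(\pi^N(0))_i$. The latter tends to $g_0(p)_i$ in probability.
\end{proof}

\subsection{Counting frozen vertices}

A component $\mathcal C$ freezes at rate $\lambda|\mathcal C|$, and this lowers $\Phi^N$ by $|\mathcal C|/N$. The total decrease of $\Phi^N$ is at most $1$. Taking expectations, and using Proposition \ref{prop:stable} at each time $t$, we obtain
\begin{equation}\label{eq:budget}
\int_0^\infty\E\big[\chi^N(\pi^N(t),\kappa(t))\big]\,\dd t\le\frac1{N\lambda}\longrightarrow0.
\end{equation}

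\subsection{Passing to the limit}

Consider the following function of the path $\pi^N$:
\[
Y^N:=\|\pi^N(0)-p\|+\int_0^\infty e^{-t}\Big(D^N(t)+\chi^N(\pi^N(t),\kappa(t))\Big)\,\dd t.
\]
By Lemma \ref{lem:D}, dominated convergence and \eqref{eq:budget}, we have $\E[Y^N]\to0$.

Suppose the theorem fails. Then there are $T$ and $\epsilon>0$ such that, for infinitely many $N$, the event $\sup_{t\le T}\|\pi^N(t)-\pi(t)\|>\epsilon$ has probability at least $\epsilon$. For each such $N$, choose a realisation $x^N$ of $\pi^N$ which lies in this event and has $Y^N\le\E[Y^N]/\epsilon$.

The paths $x^N$ are deterministic, non-increasing and uniformly bounded, and their values of $Y^N$ tend to zero. So we may pass to a subsequence along which
\begin{itemize}
\item the integrand in $Y^N$ tends to zero for almost every $t$;
\item $x^N$ converges pointwise on $[0,\infty)$ to a non-increasing path $x$, by Helly's theorem.
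\end{itemize}
Clearly $x(0)=p$. At almost every $t>0$, the vanishing of $D^N(t)$ gives \eqref{eq:I}, by bounded convergence, while the vanishing of $\chi^N(x^N(t),\kappa(t))$ gives \eqref{eq:S}, by Lemma \ref{lem:large}. Hence $x=\pi$, by Proposition \ref{prop:char}.

Monotone functions which converge pointwise to a continuous limit do so uniformly on $[0,T]$. This contradicts the choice of $x^N$, and Theorem \ref{thm:main} is proved.\qed

\section{Limits in time}\label{sec:time}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Any type flow started from $p$ has $\rho(\kappa\circ p)\le\rho(\kappa(t_c)\circ p)=1$, so Theorem \ref{thm:flow} applies. As $t\to\infty$ we have $\alpha(t)\to\infty$, and hence $\pi(t)\to0$. By \eqref{eq:fixed},
\[
e^{\alpha(t)}\pi_i(t)=p_i\exp\big([\kappa(\pi(t)-p)]_i\big)\longrightarrow p_ie^{-[\kappa p]_i}.
\]
Normalising gives the result.
\end{proof}

\begin{remark}
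The limit in Theorem \ref{thm:time} is the limiting distribution of types among the isolated vertices of the initial graph.
\end{remark}

\end{document}
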